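\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newenvironment{cproof}{\noindent\textit{Proof of Claim.}}{\hfill$\diamondsuit$\medskip}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\se}{\subseteq}

\begin{document}

\begin{center}
{\LARGE Neighbourly spheres from books}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every $k\geq 2$, we construct $2^{\Omega(N^k)}$ neighbourly triangulations of the $(2k-1)$-sphere on $N$ vertices. This closes the gap of a factor $N$ in the exponent that remained after the work of Novik and Zheng between the lower bounds for neighbourly spheres and for all spheres. It determines the logarithm of the number of neighbourly spheres up to a factor $\log N$.

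In dimension three we prove more: every triangulated 3-sphere on $n$ vertices can be recovered, using $O(n\log n)$ further bits, from a neighbourly one on $25n$ vertices.
\end{abstract}

\section*{Introduction}

In 1988, Kalai \cite{Kal} showed that for $d\geq5$ there are far more simplicial $(d-1)$-spheres than simplicial $d$-polytopes. He also predicted what most of these spheres look like. A simplicial $(d-1)$-sphere is \emph{neighbourly} if any $\lfloor d/2\rfloor$ of its vertices form a face. Let $s(d,N)$ denote the number of simplicial $(d-1)$-spheres on $N$ vertices up to isomorphism, and let $\sn(d,N)$ denote the number of neighbourly ones. Kalai conjectured that for every $d\geq4$
\[
\log \sn(d,N)\,/\,\log s(d,N)\longrightarrow 1 \qquad\text{as } N\to\infty .
\]
All logarithms are to base two.

The denominator is known up to a factor $\log N$:
\begin{equation}\label{known}
\Omega\big(N^{\lfloor d/2\rfloor}\big)\ \leq\ \log s(d,N)\ \leq\ O\big(N^{\lfloor d/2\rfloor}\log N\big).
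\end{equation}
The upper bound follows from Stanley's Upper Bound Theorem \cite{Sta}, see \cite{Kal}. The lower bound is due to Kalai for odd $d$. For even $d$ it is due to Nevo, Santos and Wilson \cite{NSW}, after earlier work of Pfeifle and Ziegler \cite{PZ}.

Less is known about the numerator. The neighbourly polytopes of Shemer \cite{She} and Padrol \cite{Pad} give $\log\sn(d,N)=\Omega(N\log N)$, and polytopes cannot give more \cite{Alon,GP}. Novik and Zheng \cite{NZ} proved that $\log \sn(d,N)=\Omega(N^{\lfloor (d-1)/2\rfloor})$ for $d\geq5$. For odd $d$ this matches the lower bound in \eqref{known}. For even $d$ it is short by a factor $N$, and for $d=4$ we know of no earlier bound beyond that from polytopes. Kalai's conjecture requires the missing factor. So are there $2^{\Omega(N^{d/2})}$ neighbourly spheres when $d$ is even? We show that there are.

\begin{main}\label{main1}
For every fixed $k\geq2$,
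\[
\log \sn(2k,N)\ \geq\ \left(\frac{(k+1)^{k-1}}{k!\,(k+2)^k}-o(1)\right)N^k .
\]
In particular, there are at least $2^{(3/32-o(1))N^2}$ neighbourly 3-spheres on $N$ vertices.
\end{main}

Together with \cite{NZ} for odd $d$, this gives the following.

\begin{maincor}
For every $d\geq4$, both bounds in \eqref{known} hold with $\sn(d,N)$ in place of $s(d,N)$.
\end{maincor}

The true order of $\log s(4,N)$ is not known. It would be $N^2$ if there were only exponentially many 3-spheres with a given number of facets, which is a long-standing open problem \cite{BZ,DP}. Our second result compares $\sn(4,N)$ with $s(4,N)$ whichever way that problem is resolved.

\begin{main}\label{main2}
For all $n\geq5$ and $N\geq25n$ we have $s(4,n)\leq N^{O(n)}\cdot\sn(4,N)$.
\end{main}

\begin{maincor}\label{cor2}
We have $\limsup_{N}\ \log\sn(4,N)/\log s(4,N)\geq 1/625$. Moreover, $s(4,N)=2^{O(N^2)}$ if and only if $\sn(4,N)=2^{O(N^2)}$.
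\end{maincor}

We do not prove Kalai's conjecture itself; the limit $1$ remains open.

\medskip
Our approach has a parallel in Carmesin's work on embeddings of 2-complexes \cite{Car}. He starts with an abstract simply connected 2-complex and a cyclic order of the faces at each edge. If these orders are planar in every link graph, he builds the 3-sphere around the complex by filling in its local surfaces. Similarly, we choose the faces first and obtain the sphere afterwards.

We work with \emph{books}. In dimension three, a book is a union of triangulations of one polygon, no two of which share a diagonal. It is simply connected, and each of its link graphs consists of internally disjoint paths between two vertices. So every cyclic order of the pages gives a planar rotation system in the sense of \cite{Car}. Its local surfaces are the unions of two consecutive pages. Coning them off yields a 3-sphere in which every cone point sees the whole polygon. For books the construction can be verified directly, and so it works in all odd dimensions. For Theorem~\ref{main2} we turn an arbitrary 3-sphere into one thick page. There we stretch vertices along separations of their link graphs; a similar operation appears in \cite{Car}.

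Two ingredients are borrowed. Coning off diagonal bands of a grid, so that many independent bistellar flips become available, is the method of \cite{NSW}. Our pages are closely related to the boundaries of the squeezed balls of \cite{Kal} and the relative squeezed balls of \cite{NZ}. The new points are that every optional face has two possible places, so that it is present whichever we choose, and that all other missing faces can be added in a single step.

\medskip
{\bf Overview.} Section~\ref{basics} fixes notation. In Section~\ref{chords} we add the missing faces between cone points. In Section~\ref{lenses} we reduce the construction of neighbourly spheres to a partition problem. We solve that problem in Section~\ref{pages}, which proves Theorem~\ref{main1}. Theorem~\ref{main2} is proved in Section~\ref{stretch}.

\section{Basic definitions}\label{basics}

All complexes are finite simplicial complexes. The balls and spheres we construct are piecewise linear (PL); in dimension three this is automatic. A face of a ball is \emph{interior} if it is not in the boundary. We write $*$ for the join, identify a set $\sigma$ with the simplex on it, and write $\partial\sigma$ for the boundary of that simplex. So $\partial(uv)*K$ is the suspension of $K$ with poles $u$ and $v$.

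We use two facts from PL topology \cite{RS}. A PL homeomorphism between the boundaries of two balls extends to the balls. The closure of the complement of a full-dimensional ball in a sphere is a ball (Newman's theorem).

\begin{lem}\label{replace}
Let $S$ be a ball or a sphere. Let $B_1,\dots,B_r\se S$ be balls of the same dimension as $S$, no two of which share a facet. Let $B'_i$ be a ball with $\partial B'_i=\partial B_i$. Assume that no face is interior to two of the $B'_i$, and that every interior face of $B_i'$ that lies in $S$ is interior to $B_i$. Then replacing each $B_i$ by $B_i'$ yields a complex that is PL homeomorphic to $S$ and has the same boundary.
\end{lem}

\begin{proof}
An interior face of $B_i$ lies only in facets of $B_i$, so it lies in no other $B_j$. Extend the identity on $\partial B_i$ to a PL homeomorphism $B_i\to B'_i$, and use the identity elsewhere. By assumption the resulting map is a bijection.
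\end{proof}

Let $V$ be a cyclically ordered set. A \emph{pair} consists of two consecutive elements of $V$. A subset of $V$ is \emph{separated} if it includes no pair. For $|V|\geq2j+2$, let $Z_j(V)$ be the complex generated by the unions of $j$ disjoint pairs. Each of its facets splits into pairs in only one way. The following are standard consequences of Gale's evenness condition, see \cite{Zie}.
\begin{enumerate}
\item[(Z1)] $Z_j(V)$ is the boundary of the cyclic $2j$-polytope with vertex set $V$. So it is a neighbourly $(2j-1)$-sphere.
\item[(Z2)] A set is a face of $Z_j(V)$ if and only if it can be covered by $j$ pairs. Equivalently, it includes no separated set of size $j+1$.
\item[(Z3)] The link of a pair $p$ in $Z_j(V)$ is $Z_{j-1}(V\setminus p)$.
\item[(Z4)] In a linearly ordered set with more than $2j$ elements, the unions of $j$ disjoint pairs of consecutive elements generate a $(2j-1)$-ball. It contains every set that can be covered by $j$ such pairs. For $j=0$ we read this complex as $\{\emptyset\}$.
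\end{enumerate}

From now on we fix $k\geq2$, the set $X=\Zbb_n$ with $n\geq2k+2$, and a pair $e=\{a,b\}$ of $X$ with $b=a+1$. The \emph{binding} is the $(2k-3)$-sphere $E=Z_{k-1}(X)$. By (Z2), a subset of $X$ is a face of $E$ if and only if it includes no separated $k$-set.

The \emph{hinge} $H$ consists of all subsets of $X$ that can be covered by $e$ and $k-2$ further pairs. By (Z4), it is the join of $e$ with a ball, and so it is a $(2k-3)$-ball. Its facets are those facets of $E$ that have $e$ as one of their pairs. It contains every subset of $X$ of size at most $k-2$.

\begin{eg}
For $k=2$ the binding is the boundary of an $n$-gon, and the hinge is one side of that polygon. The separated $k$-sets are the diagonals.
\end{eg}

\section{Adding chords}\label{chords}

The cone points of a book are not adjacent to one another. The lemma of this section shows that it suffices to join them by a path in a suitable way.

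Let $P=w_0w_1\dots w_r$ be a path disjoint from $X$, with $r\geq2$. A \emph{chord} consists of two non-consecutive vertices of $P$. A set is \emph{chordless} if it includes no chord.

\begin{lem}\label{complete}
Let $S$ be a $(2k-1)$-sphere with vertex set $X\cup V(P)$ such that
\begin{enumerate}
\item $P*H$ is a subcomplex of $S$;
\item every face of $S$ is chordless;
\item every chordless set of at most $k$ vertices is a face of $S$.
\end{enumerate}
Then we can replace the facets of $P*H$ by facets that include chords so as to obtain a neighbourly sphere on the same vertex set.
\end{lem}

\begin{proof}
Insert $w_0,\dots,w_r$ in this order between $a$ and $b$ in the cyclic order of $X$, and let $Z=Z_k(X\cup V(P))$. Let $Z^-=Z_k(X\cup\{w_0,w_r\})$. Obtain the sphere $Z^0$ from $Z^-$ by subdividing the edge $w_0w_r$ into the path $P$. By (Z3), the facets of $Z^0$ are those of $P*E$ together with those facets of $Z^-$ that do not contain both $w_0$ and $w_r$.

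The ball $Y=P*H$ is a subcomplex of $Z^0$. Let $K$ be generated by the remaining facets of $Z^0$.

\begin{claim}\label{common}
The facets of $K$ are precisely the chordless facets of $Z$.
\end{claim}

\begin{cproof}
There are four ways in which a chordless facet of $Z$ can meet $P$. It can avoid $P$, meet it only in $w_0$ (paired with $a$), or meet it only in $w_r$ (paired with $b$). These three cases give precisely the facets of $Z^-$ that do not contain both $w_0$ and $w_r$.

In the fourth case it meets $P$ in an edge, which then is one of its pairs. The rest is an arbitrary union of $k-1$ disjoint pairs of $X$ different from $e$. These unions are the facets of $E$ outside $H$.
\end{cproof}

Let $Y'$ be generated by those facets of $Z$ that include a chord. By Newman's theorem in $Z^0$, the complex $K$ is a ball with $K\cap Y=\partial K=\partial Y$. By Claim~\ref{common} and Newman's theorem in $Z$, the complex $Y'$ is a ball with $\partial Y'=\partial Y$.

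\begin{claim}\label{chordless}
Every chordless face of $Y'$ is a face of $Y$.
\end{claim}

\begin{cproof}
Let $F$ be a facet of $Y'$. As $F$ includes a chord, at least two of its $k$ pairs meet $P$. Pairs that meet $P$ contain no element of $X$ other than $a$ or $b$. So $F\cap X$ is covered by $e$ and $k-2$ further pairs; that is, $F\cap X\in H$. Hence every chordless subset of $F$ lies in $P*H$.
\end{cproof}

By assumption 2 and Claim~\ref{chordless}, an interior face of $Y'$ that lies in $S$ is interior to $Y$. So by Lemma~\ref{replace} we may replace $Y$ by $Y'$ in $S$.

Let $\sigma$ be a set of at most $k$ vertices. If $\sigma$ is chordless and not interior to $Y$, then it is a face of $S$ that survives the replacement. Otherwise $\sigma\notin K$. Since $Z=K\cup Y'$ is neighbourly, $\sigma$ then lies in $Y'$.
\end{proof}

\section{Lenses}\label{lenses}

Here we assemble spheres from pieces placed around the binding. Both main theorems are deduced from Proposition~\ref{assemble} and Lemma~\ref{page-to-lens} below.

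A \emph{lens} with \emph{poles} $u$ and $v$ is a $(2k-1)$-ball with vertex set $X\cup\{u,v\}$ and boundary $\partial(uv)*E$. Its \emph{content} is the set of separated $k$-subsets of $X$ among its faces. By (Z2), every interior face of a lens includes both poles or a member of its content. A lens is \emph{closed} if its poles are not adjacent. It is \emph{hinged} if it contains $uv*H$.

\begin{prop}\label{assemble}
Let $L_0,\dots,L_{m-1}$ be lenses whose contents partition the separated $k$-subsets of $X$. Assume that $L_0$ is closed and all the others are hinged. Then for every $N\geq n+\max(m,3)$ there is a neighbourly $(2k-1)$-sphere on $N$ vertices that contains $L_0$, and whose facets included in $X$ are precisely those of the lenses.
\end{prop}

\begin{proof}
Take a cycle $O=w_0\dots w_r$ on $N-n$ new vertices, and consider the sphere $O*E$. For every edge $uv$ of $O$, the ball $uv*E$ is a hinged lens with empty content. Replace the one at the edge $w_rw_0$ by $L_0$, and $m-1$ of the others by $L_1,\dots,L_{m-1}$.

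Different lenses have disjoint contents and different pairs of poles, so they share no interior face. If an interior face of a lens lies in $O*E$, then it includes both poles, and so it is interior to the ball being replaced. By Lemma~\ref{replace} we obtain a sphere $S$.

We verify the assumptions of Lemma~\ref{complete} for the path $P=O-w_rw_0$. The first holds since all lenses along $P$ are hinged. The second holds since $L_0$ is closed. For the third, let $\sigma$ be chordless of size at most $k$.
\begin{itemize}
\item If $\sigma\se X$, then it lies in $E$ or in the content of a lens.
\item If $\sigma$ meets $P$ in a single vertex $w$, then it lies in $w*E$, which is in the boundary of a lens.
\item If $\sigma$ meets $P$ in an edge, then it lies in $P*H$.
\end{itemize}
Now apply Lemma~\ref{complete}. It removes no facet of $L_0$, and it neither removes nor adds a facet included in $X$.
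\end{proof}

A \emph{page} is a $(2k-2)$-ball with vertex set $X$ and boundary $E$. Its suspension is a closed lens. Let $D$ be a page and $\sigma$ a $k$-subset of $X$ that is not a face of $D$. A \emph{slot} for $\sigma$ in $D$ is a $k$-set $\tau\in D$ whose link in $D$ is $\partial\sigma$.

\begin{eg}
For $k=2$ a page is a triangulation of the $n$-gon. A slot for a diagonal $\sigma$ is a diagonal of the page that can be flipped to $\sigma$.
\end{eg}

\begin{lem}\label{page-to-lens}
Let $D$ be a page, and let $\Fcal_u$ and $\Fcal_v$ be disjoint families of $k$-subsets of $X$ that are not faces of $D$. Assume that every member $\sigma$ of these families has a slot $\tau_\sigma$ in $D$ with $e\not\se\sigma\cup\tau_\sigma$. Assume also that no facet of $D$ includes the slots of two members of the same family.

Then there is a hinged lens whose content consists of the separated $k$-sets of $D$ and the members of $\Fcal_u\cup\Fcal_v$. Its facets included in $X$ are precisely the sets $\sigma\cup\tau_\sigma$.
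\end{lem}

\begin{proof}
Let $C$ be the star of $e$ in $D$. This is a ball whose boundary contains the star of $e$ in $E$, and hence contains $H$. In the suspension $\partial(uv)*D$ we make the following replacements.
\begin{enumerate}
\item Replace $\partial(uv)*C$ by $uv*\partial C$.
\item For $w\in\{u,v\}$ and $\sigma\in\Fcal_w$, replace $(\tau_\sigma\cup\{w\})*\partial\sigma$ by $\partial(\tau_\sigma\cup\{w\})*\sigma$.
\end{enumerate}
Each time a ball is replaced by a ball with the same boundary. By assumption no two of the old balls share a facet.

The new interior faces include $uv$ in the first replacement, and $\sigma$ in the second. So none of them is a face of the suspension. Every $k$-subset of $\sigma\cup\tau_\sigma$ other than $\sigma$ lies in $\tau_\sigma*\partial\sigma\se D$. Hence different replacements create different faces, and the only new $k$-subsets of $X$ are the sets $\sigma$. By Lemma~\ref{replace} we obtain a lens. It is hinged because of the first replacement, and its facets included in $X$ are as claimed.

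It remains to see that no $k$-set is lost. A face removed in the second replacement includes $\tau_\sigma\cup\{w\}$. A face removed in the first includes an interior face of $D$ that contains $e$. That face includes a separated $k$-set, which misses $a$ or $b$. In both cases the removed face has more than $k$ vertices.
\end{proof}

\section{Pages, and the proof of Theorem~\ref{main1}}\label{pages}

We now construct a family of pages in which slots are easy to find. Two $k$-subsets of $X$ \emph{intertwine} if they are disjoint and their elements alternate in the cyclic order. There are $\frac nk\binom{n-k-1}{k-1}$ separated $k$-subsets of $X$. We use the following description of the triangulations of even-dimensional cyclic polytopes.

\begin{thm}[Oppermann and Thomas {\cite[Section 2]{OT}}]\label{OT}
Let $\mathcal A$ be a family of $\binom{n-k-1}{k-1}$ separated $k$-subsets of $X$, no two of which intertwine. Then the cyclic $(2k-2)$-polytope with vertex set $X$ has a triangulation without new vertices whose separated $k$-sets are precisely the members of $\mathcal A$. Its facets are those $(2k-1)$-subsets of $X$ all of whose separated $k$-subsets are in $\mathcal A$.
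\end{thm}

Such a triangulation is a page.

Give each $x\in X$ a positive integer \emph{weight} $\delta(x)$, and let $G$ be the total weight. Choose $g\colon\Zbb\to\Zbb$ with $g(x)-g(x-1)=\delta(x)$. Then $g$ is strictly increasing and $g(x+n)=g(x)+G$. The \emph{height} of a $k$-set $\sigma\se X$ is $h(\sigma)=\sum_{x\in\sigma}g(x)$. It is well defined modulo $G$, and it is an integer once representatives for the elements of $\sigma$ are chosen.

We write $\sigma+j$ for the rotation of $\sigma$ by $j$ steps. The \emph{interval} of $\sigma$ is
\[
I(\sigma)=\{h(\sigma-1)+1,\dots,h(\sigma)\}\se\Zbb_G .
\]
Its size is the total weight of $\sigma$, which is less than $G$.

\begin{lem}\label{slice}
For every $\theta\in\Zbb_G$, the separated $k$-sets $\sigma$ with $\theta\in I(\sigma)$ satisfy the assumptions of Theorem~\ref{OT}.
\end{lem}

\begin{proof}
Let $\sigma$ and $\sigma'$ intertwine. Choose representatives $x_1<x_1'<\dots<x_k<x_k'<x_1+n$. Then $h(\sigma)\leq h(\sigma'-1)$ and $h(\sigma')\leq h(\sigma-1)+G$. So $I(\sigma)$ and $I(\sigma')$ are disjoint.

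For any $\sigma$, the intervals $I(\sigma+1),\dots,I(\sigma+n)$ follow one another and have total size $kG$. So exactly $k$ of them contain $\theta$. Summing over all separated $\sigma$ shows that the proportion of separated $k$-sets whose interval contains $\theta$ is $k/n$. So there are $\binom{n-k-1}{k-1}$ of them.
\end{proof}

We denote the resulting page by $D_\theta$.

\begin{lem}\label{slots}
Let $\sigma$ be a separated $k$-set. Then $\sigma+1$ is a slot for $\sigma$ in $D_{h(\sigma)+1}$, and $\sigma-1$ is a slot for $\sigma$ in $D_{h(\sigma-1)}$. Call these the \emph{upper} and the \emph{lower} slot of $\sigma$. No facet of a page $D_\theta$ includes two of the upper slots in that page, or two of the lower slots.
\end{lem}

\begin{proof}
Let $\theta=h(\sigma)+1$ and $\tau=\sigma+1$. As $\theta\notin I(\sigma)$, the set $\sigma$ is not a face of $D_\theta$.

The set $\sigma\cup\tau$ is a union of $k$ disjoint pairs. So each of its separated $k$-subsets $\rho$ is obtained from $\sigma$ by adding $1$ to some of its elements. If $\rho\neq\sigma$, then $h(\rho-1)\leq h(\sigma)<h(\rho)$, and so $\theta\in I(\rho)$. By Theorem~\ref{OT}, $\tau*\partial\sigma\se D_\theta$. Since $\tau$ is separated, it is an interior face, and its link is a $(k-2)$-sphere. That link contains the $(k-2)$-sphere $\partial\sigma$, so it is equal to it.

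Now let a facet of $D_\theta$ include $\tau$ and an upper slot $\rho$ in $D_\theta$. Then $\rho$ is a separated subset of $\sigma\cup\tau$, and $h(\rho-1)\equiv h(\sigma)$ modulo $G$. On the other hand, $h(\sigma-1)\leq h(\rho-1)\leq h(\sigma)$, and this range is shorter than $G$. So $h(\rho-1)=h(\sigma)$, which forces $\rho=\tau$.

The lower slots are treated in the same way with $\theta=h(\sigma-1)$. Here $\rho\neq\sigma$ is obtained by subtracting $1$ from some elements of $\sigma$, so that $h(\rho-1)<\theta\leq h(\rho)\leq h(\sigma)$. Equality $h(\rho)=\theta$ holds only for $\rho=\sigma-1$.
\end{proof}

\begin{rem}(Motivation)
If all weights are $1$, then each page takes $k$ consecutive heights. We shall use every $(k+1)$-st page. The sets that are left out then have a slot in each of two neighbouring pages. For $k\geq3$, however, both slots of such a set may interfere with the hinge. Doubling the weights of $a$ and $b$ prevents this.
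\end{rem}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $N$ be large. Put $m=\lfloor (N+2)/(k+2)\rfloor$ and $n=(k+1)m-2$, so that $N\geq n+m$. Give $a$ and $b$ weight $2$, and all other elements of $X$ weight $1$. Then $G=(k+1)m$. We use the $m$ pages $D_\theta$ for which $\theta$ is a multiple of $k+1$.

A separated $k$-set contains at most one of $a$ and $b$. If it contains one, its interval has size $k+1$, and so it lies in exactly one of our pages. Otherwise its interval has size $k$, and it lies in at most one of them. Call a separated $k$-set \emph{free} if it lies in none of our pages.

Thus $\sigma$ is free if and only if it avoids $e$ and $h(\sigma-1)$ is a multiple of $k+1$. In that case $h(\sigma)+1=h(\sigma-1)+k+1$. So the upper and the lower slot of $\sigma$ lie in two different pages of ours. As $\sigma$ avoids $e$, we have $b\notin\sigma\cup(\sigma+1)$ and $a\notin\sigma\cup(\sigma-1)$.

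Choose for every free set one of its two slots, avoiding the page $D_0$. Let $L_0$ be the suspension of $D_0$. Apply Lemma~\ref{page-to-lens} to each of the other $m-1$ pages. Here $\Fcal_u$ consists of the free sets whose chosen slot is an upper slot in that page, and $\Fcal_v$ of those whose chosen slot is a lower slot in that page. The assumptions hold by Lemma~\ref{slots} and the previous paragraph.

The contents of the $m$ lenses partition the separated $k$-sets. So Proposition~\ref{assemble} yields a neighbourly sphere on a fixed set of $N$ vertices. Its facets included in $X$ are the sets $\sigma\cup\tau_\sigma$, where $\sigma$ is free and $\tau_\sigma$ is its chosen slot. The only free subset of $\sigma\cup\tau_\sigma$ is $\sigma$. Hence different choices give different spheres.

It remains to count the choices. Along the path $X\setminus e$, the function $x\mapsto g(x-1)$ increases in steps of $1$. So if we fix $k-1$ elements of $\sigma$, a proportion $1/(k+1)+O(1/n)$ of the choices for the last element make $\sigma$ free. The number of free sets is therefore
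\[
(1+o(1))\,\frac{n^k}{(k+1)\,k!}.
\]
Only $O(n^{k-1})$ of them have a slot in $D_0$, and each of the others offers two choices. At most $N!=2^{o(N^k)}$ of our spheres are isomorphic to one another. Substituting $n=(1+o(1))\frac{k+1}{k+2}N$ gives the theorem.
\end{proof}

\section{Stretching, and the proof of Theorem~\ref{main2}}\label{stretch}

In this section $k=2$. First we turn an arbitrary 3-sphere into a closed lens. Then we place that lens in a book in which every diagonal between its original vertices is optional.

Let $u$ be a vertex of a 3-sphere, and let $o$ be a cycle in the link of $u$. It cuts that link into two discs $A$ and $A'$. \emph{Stretching $u$ along $o$} replaces the star of $u$ by
\[
(u*A)\cup(uu'*o)\cup(u'*A'),
\]
where $u'$ is a new vertex. The result is a 3-sphere in which the edge $uu'$ has link $o$. No edge between old vertices is created, and faces avoiding $u$ are not affected. Contracting $uu'$ undoes the operation; compare the vertex sums of link graphs in \cite{Car}.

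Next let $\tau$ be a triangle whose link consists of two non-adjacent vertices $x$ and $v$. \emph{Flipping} $\tau$ replaces $\tau*\partial(xv)$ by $\partial\tau*xv$. The only triangle that is removed is $\tau$, and no edge is removed.

A \emph{move} is a stretching, a flip, or the subdivision of a tetrahedron by a new vertex. Each move can be undone by naming a single edge.

\begin{lem}\label{to-lens}
Every 3-sphere on $n_0\geq5$ vertices can be transformed by $O(n_0)$ moves into a 3-sphere with the following property. It has vertices $x,y,z$ and a cycle $L$ through all other vertices such that $y$ and $z$ are not adjacent, the link of $x$ is $\partial(yz)*L$, and $4\leq|L|\leq6n_0$.
\end{lem}

\begin{proof}
Let $x$ be any vertex. We proceed in three steps.

\emph{Step 1: we make $x$ adjacent to all vertices.} If it is not, there is a non-neighbour $v$ of $x$ such that $x$ and $v$ have a common neighbour $u$. The graph of the link of $u$ is 3-connected. By Menger's theorem it contains three internally disjoint $x$--$v$ paths $P_1,P_2,P_3$.

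Stretch $u$ along $P_1\cup P_2$ so that $u$ keeps the disc containing $P_3$, and call the new vertex $u'$. Then stretch $u$ along the cycle formed by $P_3$ and the path $xu'v$, and call the new vertex $u''$. The link of the triangle $uu'u''$ consists of $x$ and $v$. Flip it.

Now $u$, $u'$, $u''$ and $v$ are all adjacent to $x$, and so are its former neighbours. So $x$ has one non-neighbour fewer, at the cost of two new vertices. Repeating this, we end with at most $3n_0$ vertices.

\emph{Step 2: we create an edge $xy$ whose link contains all other vertices.} Subdivide a tetrahedron at $x$ by a new vertex $y$, and let $L$ denote the link of the edge $xy$. We maintain two properties: $x$ is adjacent to all vertices, and every neighbour of $y$ other than $x$ lies on $L$.

Suppose that some vertex other than $x$ and $y$ is not on $L$. As the link of $x$ is connected, there is a triangle $xuv$ with $u\in L$ and $v\notin L\cup\{y\}$. Both $y$ and $v$ lie on the link of the edge $ux$, and they are not adjacent. An arc of that link from $y$ to $v$ forms together with $x$ a cycle in the link of $u$. Stretch $u$ along this cycle, and call the new vertex $u'$. The link of the triangle $uu'x$ consists of $y$ and $v$. Flip it.

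Now $u$, $u'$ and $v$ all lie in the link of $xy$, and so do its former vertices. Both properties are preserved. One vertex fewer is missing from $L$, at the cost of one new vertex. At the end $L$ contains all vertices other than $x$ and $y$, and $n_0-1\leq|L|\leq 6n_0$.

\emph{Step 3.} Stretch $x$ along $L$ so that $x$ keeps the disc $y*L$, and call the new vertex $z$. Then $z$ is not adjacent to $y$, and the link of $x$ is $\partial(yz)*L$.
\end{proof}

Deleting $x$ from the sphere of Lemma~\ref{to-lens} leaves a ball $M_0$ with boundary $\partial(yz)*L$. All its vertices lie on that boundary, and $y$ and $z$ are not adjacent.

\begin{lem}\label{universal}
Let $M_0$ be such a ball, with $\ell=|L|\geq4$. For every $N\geq4\ell+1$ there is a neighbourly 3-sphere on $N$ vertices that contains $M_0$.
\end{lem}

\begin{proof}
Let $X=\Zbb_{3\ell}$ and $e=\{1,2\}$. Identify the vertices of $L$, in their cyclic order, with the multiples of $3$. For $i\in\Zbb_\ell$ put
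\[
\lambda_i=\{3i+1,3i+3\}\qquad\text{and}\qquad\mu_i=\{3i+2,3i+4\}.
\]
Let $Q_i$ be the disc formed by the two triangles $\lambda_i\cup\{3i\}$ and $\lambda_i\cup\{3i+2\}$. Glue the balls $\partial(yz)*Q_i$ to $M_0$ one after the other. Each meets the part already built in the disc $\partial(yz)*\{3i,3i+3\}$. The result is a closed lens $L_0$ with poles $y$ and $z$. Its content consists of the $\lambda_i$ and of some diagonals between multiples of $3$, among them all $\{3i,3i+3\}$.

Give all elements of $X$ weight $1$, and take $g(x)=x$. Then $D_\theta$ contains the diagonals with sum $\theta$ or $\theta+1$. We use the $\ell$ pages with $\theta\equiv1\pmod3$. Call a diagonal \emph{free} if its sum is a multiple of $3$. Every other diagonal lies in exactly one of our pages. Both slots of a free diagonal are in pages of ours. Its upper slot has sum $2$ and its lower slot has sum $1$ modulo $3$.

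The only diagonals that lie both in $L_0$ and in one of our pages are the $\lambda_i$. Now $\mu_i$ is free, and its lower slot is $\lambda_i$. In the page that contains $\lambda_i$, exchange this diagonal for $\mu_i$. By Lemma~\ref{slots} no triangle is involved in two of these exchanges. We obtain $\ell$ modified pages.

Let $\Fcal$ consist of those free diagonals that are not in $L_0$ and are different from all $\mu_i$. Every diagonal now belongs to exactly one of $L_0$, the modified pages and $\Fcal$.

\begin{claim}
For $\sigma\in\Fcal$, the triangles containing a slot of $\sigma$ are not affected by the exchanges.
\end{claim}

\begin{cproof}
The exchange at $\lambda_i$ takes place in the quadrilateral with vertices $3i+1,\dots,3i+4$. The only diagonals in its two original triangles are $\lambda_i$ and $\{3i+1,3i+4\}$. Among the free diagonals, the first is a slot only for $\mu_i$, and the second only for $\{3i,3i+3\}$. Neither of these is in $\Fcal$.
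\end{cproof}

For $\sigma\in\Fcal$, let $\tau_\sigma$ be the lower slot if $1\in\sigma$, and the upper slot otherwise. In the first case $e\se\sigma\cup\tau_\sigma$ would force $\sigma=\{1,3\}$. In the second case it would force $\sigma=\{0,2\}$. Neither of these diagonals is free.

So Lemma~\ref{page-to-lens} applies to each modified page, with the upper slots in one family and the lower slots in the other. We obtain $\ell$ hinged lenses. Their contents, together with that of $L_0$, partition the diagonals. Now apply Proposition~\ref{assemble} with $n=3\ell$ and $m=\ell+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $S$ be a 3-sphere on $n$ vertices. Lemma~\ref{to-lens} gives a ball $M_0$ with $4\ell+1\leq25n\leq N$. By Lemma~\ref{universal}, $M_0$ is contained in a neighbourly 3-sphere $S'$ on $N$ vertices.

We can recover $S$ from $S'$ as follows. Name $y$, $z$ and the vertices of $L$ in their cyclic order. The ball $M_0$ is one of the two sides of the 2-sphere $\partial(yz)*L$ in $S'$. Cone off its boundary. Then undo $O(n)$ moves, naming one edge for each. There are only $N^{O(n)}$ possibilities for these data. So each isomorphism type of $S'$ arises from at most $N^{O(n)}$ isomorphism types of $S$.
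\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Write $f(n)=\log s(4,n)$. By Theorem~\ref{main2} and \eqref{known},
\[
\log\sn(4,25n)\geq f(n)-O(n\log n)=(1-o(1))f(n).
\]
This implies the second assertion.

For the first, let $\varepsilon>0$. If $f(25n)>(625+\varepsilon)f(n)$ for all large $n$, then along the powers of $25$ the function $f$ would grow faster than $n^{2+\eta}$ for some $\eta>0$. This contradicts \eqref{known}. So for infinitely many $n$ we have $f(25n)\leq(625+\varepsilon)f(n)$, and for these $n$ the ratio at $N=25n$ is at least $(1-o(1))/(625+\varepsilon)$.
\end{proof}

\section{Concluding remarks}

If there are only exponentially many 3-spheres with a given number of facets, then Theorem~\ref{main1} for $k=2$ is optimal up to the constant. By Corollary~\ref{cor2}, the weaker bound $s(4,N)=2^{O(N^2)}$ need only be proved for neighbourly spheres.

Two questions remain. Can the factor $25$ in Theorem~\ref{main2} be replaced by $1+o(1)$? This would raise the upper limit in Corollary~\ref{cor2} to $1$, as Kalai's conjecture predicts. And does Theorem~\ref{main2} extend to higher dimensions? Sections~\ref{chords} to~\ref{pages} work for every $k$. The main missing step is an analogue of Lemma~\ref{to-lens}, which would have to bring all faces with fewer than $k$ vertices onto a common binding using only linearly many new vertices.

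\end{document}
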